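\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title{On the spectral characterization of Kneser graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $K(n,k)$ be the Kneser graph on the $k$-subsets of an $n$-set. Haemers and Ramezani showed that infinitely many Kneser graphs have non-isomorphic cospectral mates. We prove that for each fixed $k$ this happens only finitely often: there is a constant $n_0(k)$ such that $K(n,k)$ is determined by its spectrum whenever $n\geq n_0(k)$.
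\end{abstract}

\textbf{Keywords} : Kneser graph, cospectral graphs, quasi-clique, Johnson scheme

\textbf{AMS classification} : 05C50, 05C75, 05E30

\section{Introduction}

For $n\geq 2k+1$, let $K(n,k)$ be the graph on the $k$-subsets of $[n]=\{1,\dots,n\}$ in which disjoint sets are adjacent. A graph is \emph{determined by its spectrum} if every graph with the same adjacency eigenvalues and multiplicities is isomorphic to it; see \cite{DH}. It is an open problem to decide which Kneser graphs have this property \cite{HR,CHJM,ADHS}. The following is known.

\begin{theorem}\label{known}
\begin{enumerate}[(i)]
\item {\rm\cite{Chang,Hoff60}} $K(n,2)$ is determined by its spectrum if and only if $n\neq8$.
\item {\rm\cite{HL}} The odd graph $K(2k+1,k)$ is determined by its spectrum.
\item {\rm\cite{HR}} $K(n,k)$ is not determined by its spectrum if $n=3k-1$ and $k\geq3$, nor for infinitely many other pairs $(n,k)$.
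\end{enumerate}
\end{theorem}

To our knowledge, no Kneser graph with $k\geq3$, other than the odd graphs, has been shown to be determined by its spectrum. We solve the problem for every fixed $k$ and all but finitely many $n$.

\begin{theorem}\label{main}
For every integer $k\geq2$ there is a constant $n_0(k)$ such that $K(n,k)$ is determined by its spectrum for all $n\geq n_0(k)$.
\end{theorem}

In contrast, the Johnson graph $J(n,k)$, which belongs to the same association scheme, has a non-isomorphic cospectral mate whenever $3\leq k\leq n-3$ \cite{DHKS}.

The main tool is the next proposition. It labels the vertices of a cospectral graph by $k$-sets in a way that is nearly correct. We write $\Gamma(x)$ for the set of neighbors of $x$.

\begin{proposition}\label{tool}
Let $k\geq2$ and $\eta>0$, let $n$ be sufficiently large, and put $r=\binom{n-1}{k-1}$. If $G$ is cospectral with $K(n,k)$, then there is a map $\sigma:V(G)\to\binom{[n]}{k}$ such that the sets $C_a=\{x\mid a\in\sigma(x)\}$ satisfy
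\begin{enumerate}[(i)]
\item $\bigl||C_a|-r\bigr|\leq\eta r$ for all $a$,
\item $\sum_{a<b}\bigl(|C_a\cap C_b|-\binom{n-2}{k-2}\bigr)^2\leq\eta r^2$,
\item at most $\eta r^2$ edges of $G$ join vertices with intersecting labels,
\item $|\Gamma(x)\cap C_a|\leq|\Gamma(x)\cap C_b|+\eta r$ whenever $a\in\sigma(x)$ and $b\notin\sigma(x)$.
\end{enumerate}
\end{proposition}

The idea comes from the work of Yang and Koolen \cite{YK} on regular graphs with fixed second largest eigenvalue, which builds on \cite{Hoff77,WN,KKY}. One passes to the complement, where a vertex is adjacent to very few or to nearly all vertices of a large clique. This dichotomy defines quasi-cliques, and each vertex lies in boundedly many of them. In our case the quasi-cliques become the elements of $[n]$.

\begin{remark}
Clique structures were used for spectral characterizations in \cite{BDK,YAK}, where the smallest eigenvalue is fixed. For $k\geq3$, the smallest eigenvalue of the complement of $K(n,k)$ has order $n^{k-2}$, so the structure theorems for a fixed smallest eigenvalue do not apply. We replace the Ramsey argument of \cite{YK} by a count of common neighbors, in the spirit of Bose and Laskar \cite{BL}.
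\end{remark}

Section 2 constructs the quasi-cliques, and Section 3 proves Proposition \ref{tool}. Section 4 collects facts on the Johnson scheme. In Section 5 we show that the labeling has no errors at all, which gives Theorem \ref{main}. Section 6 discusses $n_0(k)$, and Section 7 treats complements and other matrices.

\section{Quasi-cliques}

In Sections 2--5 we fix $k\geq2$ and a sequence of graphs $G$, with $n\to\infty$, such that $G$ is cospectral with $K(n,k)$. All statements are meant for large $n$. The estimates $o(\cdot)$ and $O(\cdot)$ refer to this sequence, and are uniform in the vertices and sets involved. We write $\|\cdot\|$ for the Euclidean or Frobenius norm, $\|\cdot\|_{\op}$ for the operator norm, and $J$ and $\one$ for the all-ones matrix and vector.

\subsection{Common neighbors in the complement}

Let $V$ be the vertex set and $A$ the adjacency matrix of $G$, and put $v=|V|=\binom nk=nr/k$. By \cite[Chapter 6]{GM}, the eigenvalues of $G$ are
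\[
\theta_i=(-1)^i\tau_i,\qquad \tau_i=\binom{n-k-i}{k-i}=\bigl(1+O(1/n)\bigr)\frac{n^{k-i}}{(k-i)!}\qquad(0\leq i\leq k),
\]
with multiplicities $m_i=\binom ni-\binom n{i-1}$. The average valency $\tr(A^2)/v$ equals the largest eigenvalue, so $G$ is $\theta_0$-regular.

Put $B=J-A$ and $B(x)=V\setminus\Gamma(x)$. Each set $B(x)$ has size $d=v-\theta_0=(k+o(1))r$. Define
\[
F=\frac1rB^2-B-\gamma J,\qquad\text{where }\gamma=\frac{d(d-r)}{rv}=O(1/n).
\]
Thus, for all vertices $x$ and $y$,
\begin{equation}\label{codeg}
|B(x)\cap B(y)|=r(B_{xy}+F_{xy}+\gamma).
\end{equation}

\begin{lemma}\label{F}
We have $\|F\|^2=\bigl(\frac12(k-1)^2+o(1)\bigr)r^2$.
\end{lemma}

\begin{proof}
We have $F\one=0$, and the other eigenvalues of $F$ are $\theta_i(\theta_i+r)/r$, with multiplicities $m_i$, for $i\geq1$. As $\theta_1+r=O(r/n)$, the index $i=1$ contributes $O(r^2/n)$ to $\|F\|^2$. So does each $i\geq3$. For $i=2$, use $m_2\sim n^2/2$ and $\tau_2\sim(k-1)r/n$.
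\end{proof}

Let $\varepsilon=\varepsilon(n)$ be any sequence with $\varepsilon\to0$ and $\varepsilon\geq n^{-1/2}$, and put
\[
U=U_\varepsilon=\Bigl\{x\in V\Bigm|\sum_yF_{xy}^2\leq\varepsilon r\Bigr\}.
\]
Call a pair $(x,y)$ \emph{typical} if $|F_{xy}|\leq\varepsilon^{1/3}$. For $x\in U$, the pair $(x,y)$ is typical for all but at most $\varepsilon^{1/3}r$ vertices $y$. By (\ref{codeg}),
\begin{equation}\label{typ}
|B(x)\cap B(y)|=(B_{xy}+o(1))r\qquad\text{if $(x,y)$ is typical.}
\end{equation}
Call $x\in U$ \emph{inner} if $|B(x)\setminus U|\leq\varepsilon^{1/2}r$. Lemma \ref{F} gives $|V\setminus U|=O(r/\varepsilon)$. By double counting, all but $O(r\varepsilon^{-3/2})=o(v)$ vertices are inner.

\begin{lemma}\label{blocks}
For every inner vertex $x$ there are sets $Y_1,\dots,Y_k\subseteq B(x)\cap U$, each of size $(1+o(1))r$ and containing $o(r^2)$ edges of $G$, such that $|Y_i\cap Y_j|=o(r)$ for $i\neq j$.
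\end{lemma}

\begin{proof}
The set $Y=B(x)\cap U$ has size $(k+o(1))r$. Count the triples $(y,z,w)\in Y^3$ such that $z,w\in B(y)$ and $zw$ is an edge of $G$. Only $o(r^2)$ pairs $(z,w)\in Y^2$ are not typical, and by (\ref{typ}) a typical pair occurs in $o(r)$ triples. So there are $o(r^3)$ triples.

Hence, for all but $o(r)$ vertices $y\in Y$, the pair $(x,y)$ is typical and $Y\cap B(y)$ contains $o(r^2)$ edges. For these vertices, $|Y\cap B(y)|=(1+o(1))r$. Choose $y_1,\dots,y_k$ among them in turn, so that $(y_j,y_i)$ is typical and $y_i\notin B(y_j)$ for $j<i$. This is possible, since at most $(k-1+o(1))r$ vertices of $Y$ are excluded at each step. By (\ref{typ}), the sets $Y_i=Y\cap B(y_i)$ are as required.
\end{proof}

We fix such sets for every inner vertex and call them \emph{blocks}. All but $o(r)$ vertices $y$ of a block $Y$ satisfy $|Y\setminus B(y)|=o(r)$.

\subsection{Definition and properties of quasi-cliques}

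The next lemma takes the place of the forbidden subgraph $\widetilde K_{2m}$ of \cite{KKY,YK}.

\begin{lemma}\label{dich}
Let $Y$ be a block and $z\in U$. Then $\min\{|Y\cap B(z)|,|Y\setminus B(z)|\}=o(r)$.
\end{lemma}

\begin{proof}
For all but $o(r)$ vertices $y\in Y$, the pair $(z,y)$ is typical and $|Y\setminus B(y)|=o(r)$. If all these vertices lie in $B(z)$, we are done. If one of them, say $y$, does not, then $|Y\cap B(z)|\leq|B(y)\cap B(z)|+o(r)=o(r)$ by (\ref{typ}).
\end{proof}

\begin{definition}
The quasi-clique of a block $Y$ is the set
\[
Q(Y)=\{z\in U\mid |Y\cap B(z)|\geq|Y|/2\}.
\]
Let $\Omega$ be the set of distinct quasi-cliques. For $z\in U$, let $\sigma(z)$ be the set of quasi-cliques containing $z$.
\end{definition}

In the language of Hoffman graphs, $\Omega$ is the set of fat vertices and $\sigma(z)$ is the set of fat neighbors of $z$.

\begin{lemma}\label{quasi}
\begin{enumerate}[(i)]
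\item Every $Q\in\Omega$ has size $(1+o(1))r$, and $|Q\setminus B(z)|=o(r)$ for all $z\in Q$.
\item Distinct quasi-cliques have $o(r)$ common vertices.
\item We have $|\sigma(z)|\leq k$ for all $z\in U$, with equality if $z$ is inner.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $Q=Q(Y)$ and $z,w\in Q$. By Lemma \ref{dich}, $|B(z)\cap B(w)|\geq(1-o(1))r$. So $w\in B(z)$ whenever $(z,w)$ is typical, and $|Q\setminus B(z)|=o(r)$. The set $Q$ contains all but $o(r)$ vertices of $Y$, so it contains a typical pair $(z,w)$. Then $|Q|\leq|B(z)\cap B(w)|+o(r)=(1+o(1))r$. In particular, $Q$ and $Y$ differ in $o(r)$ vertices.

(ii) If $|Q(Y)\cap Q(Y')|>\varepsilon^{1/3}r$, then this intersection contains a typical pair, and the same argument gives $|Q(Y)\cup Q(Y')|\leq(1+o(1))r$. Hence $Y$ and $Y'$ differ in $o(r)$ vertices, and $Q(Y)=Q(Y')$ by Lemma \ref{dich}.

(iii) If $z$ were in $k+1$ quasi-cliques, then (i) and (ii) would give $d\geq(k+1-o(1))r$. An inner vertex lies in the $k$ distinct quasi-cliques of its own blocks.
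\end{proof}

\section{Main tool}

We first show that the intersections of the quasi-cliques account for almost all of $\|F\|^2$. Let $\mu$ be the average of $|Q\cap Q'|$ over the $2$-subsets $\{Q,Q'\}$ of $\Omega$, and put
\[
\Sigma=\sum_{\{Q,Q'\}}(|Q\cap Q'|-\mu)^2 .
\]
Let $e_U$ be the number of ordered pairs of adjacent vertices $z,w\in U$ with $\sigma(z)\cap\sigma(w)\neq\emptyset$.

\begin{lemma}\label{account}
We have $\mu=O(r/n)$ and $\Sigma+e_U+\sum_{x\notin U}\sum_yF_{xy}^2=o(r^2)$.
\end{lemma}

\begin{proof}
By Lemma \ref{quasi}, $\sum_Q|Q|=(k+o(1))v$, so $|\Omega|\sim n$. Likewise $\binom{|\Omega|}2\mu\sim\binom k2v$, so $\mu\sim(k-1)r/n$. With $s_{zw}=|\sigma(z)\cap\sigma(w)|$, Lemma \ref{F} now gives
\[
\sum_{z,w\in U}\binom{s_{zw}}2=\sum_{\{Q,Q'\}}|Q\cap Q'|^2=\binom{|\Omega|}2\mu^2+\Sigma=(1+o(1))\|F\|^2+\Sigma.
\]
By (\ref{codeg}) and Lemma \ref{quasi}, $F_{zw}\geq s_{zw}-B_{zw}-o(1)$ for $z,w\in U$. Also, $(s-1)^2\geq\binom s2$ and $s^2\geq\binom s2+1$ for all integers $s\geq1$. Therefore
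\[
\sum_{z,w\in U}F_{zw}^2\geq(1-o(1))\bigl(\|F\|^2+\Sigma+e_U\bigr).
\]
Since $\|F\|^2=O(r^2)$, the lemma follows.
\end{proof}

\noindent\textbf{Proof of Proposition \ref{tool}.}
It suffices to prove (i)--(iv) with $\eta=o(1)$ for our arbitrary sequence of graphs.

Apply Lemma \ref{account} with $\varepsilon_0=n^{-1/2}$. The rows of $F$ outside $U_{\varepsilon_0}$ have total squared norm $\xi r^2$, where $\xi\to0$. Now repeat the construction of Section 2 with $\varepsilon=\max\{\varepsilon_0,\xi^{1/2}\}$. For $U=U_\varepsilon$ we have $|V\setminus U|\leq\xi r/\varepsilon\leq\varepsilon r$. So this time every vertex of $U$ is inner, and lies in exactly $k$ quasi-cliques.

We claim that $|\Omega|=n$. Let $N$ be the $V\times\Omega$ incidence matrix, with zero rows outside $U$. For $x\in U$, Lemma \ref{quasi} shows that the absolute values in row $x$ of $B-NN^T$ sum to $o(r)$. The entries outside $U\times U$ have squared norm at most $2d|V\setminus U|=o(r^2)$. Hence $\|B-NN^T\|_{\op}=o(r)$. By Lemmas \ref{quasi} and \ref{account}, $\|N^TN-rI-\mu J\|_{\op}=o(r)$. So $NN^T$ has exactly $|\Omega|$ non-zero eigenvalues, all at least $(1-o(1))r$. The matrix $B$ has $m_0+m_1=n$ eigenvalues that are at least $(1-o(1))r$, and its other eigenvalues are $o(r)$. Weyl's inequality proves the claim.

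Identify $\Omega$ with $[n]$. For $x\notin U$, let $\sigma(x)$ consist of $k$ quasi-cliques in which $x$ has the fewest neighbors in $G$. Each $C_a$ is then a quasi-clique together with $o(r)$ further vertices. This gives (i), and (iv) for $x\notin U$. For $x\in U$, the left side of (iv) is $o(r)$. The number of edges in (iii) is at most $e_U+O(r)|V\setminus U|=o(r^2)$.

Finally, the new labels change the vector of pairwise intersection sizes by a vector of norm $O(|V\setminus U|)=o(r)$. So $\sum_{a<b}(|C_a\cap C_b|-\mu)^2=o(r^2)$. This sum does not increase if $\mu$ is replaced by the average $\binom{n-2}{k-2}$ of the numbers $|C_a\cap C_b|$, which proves (ii). \hfill$\square$

\section{Some known facts on the Johnson scheme}

Let $A_0=\sum_i\theta_iE_i$ be the spectral decomposition of the adjacency matrix of $K(n,k)$, and put $E_{\leq j}=E_0+\dots+E_j$. Let $H_s$ be the inclusion matrix with rows indexed by the $k$-subsets and columns by the $s$-subsets of $[n]$. The matrix $M_s=H_sH_s^T$ has $(x,y)$-entry $\binom{|x\cap y|}s$. For $0\leq s\leq k$ we have (see \cite[Chapter 6]{GM})
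\begin{equation}\label{johnson}
M_s=\sum_{i=0}^s\binom{k-i}{s-i}\binom{n-s-i}{k-s}E_i,\qquad A_0=\sum_{t=0}^k(-1)^tM_t .
\end{equation}
Each of the $s+1$ coefficients in the first formula has the same order of magnitude as $\tau_s$, and the last one is $(1+O(1/n))\tau_s$. In particular, the triangular matrix that expresses the $M_s$ in terms of the $\tau_iE_i$ is $I+O(1/n)$. This yields the following lemma.

\begin{lemma}\label{idem}
\begin{enumerate}[(i)]
\item The matrices $H_j$ and $E_{\leq j}$ have the same column space, and $E_{\leq j}=H_jH_j'$ for a matrix $H_j'$ with $\|H_j'\|_{\op}^2=O(1/\tau_j)$.
\item We have $\tau_jE_j=\sum_{s=0}^j\alpha_{js}M_s$, where $\alpha_{jj}=1+O(1/n)$ and $\alpha_{js}=O(1/n)$ for $s<j$.
\end{enumerate}
\end{lemma}

Let $\kappa_{ij}^s$ be the number of pairs $(T,T')$ with $|T|=i$, $|T'|=j$ and $T\cup T'=[s]$. It is zero unless $\max\{i,j\}\leq s\leq i+j$, and $\binom ti\binom tj=\sum_s\kappa_{ij}^s\binom ts$. For $j\geq2$,
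\begin{equation}\label{kappa}
\kappa_{j-2,j}^{2j-2}=\binom{2j-2}j,\qquad \kappa_{j-1,j}^{2j-2}=j\binom{2j-2}j,\qquad \kappa_{j-1,j}^{2j-1}=\binom{2j-1}j .
\end{equation}

\begin{lemma}\label{krein}
Let $\nu$ be a real vector indexed by the $k$-sets, with sum zero, and let $D$ be the diagonal matrix with diagonal $\nu$. Put $X_s=\|H_s^T\nu\|^2$ for $s\leq k$, and $X_s=0$ for $s>k$. Then, for $0\leq i,j\leq k$,
\[
\tau_i\tau_j\|E_{\leq i}DE_j\|^2=\sum_{s=1}^{i+j}\bigl(\kappa_{ij}^s+O(1/n)\bigr)X_s .
\]
The same holds with $E_{\leq j}$ in place of $E_j$.
\end{lemma}

\begin{proof}
We have $\|E_iDE_j\|^2=\nu^T(E_i\circ E_j)\nu$, where $\circ$ is the entrywise product. By Lemma \ref{idem}(ii), $\tau_i\tau_jE_i\circ E_j=\sum_{s\leq i+j}(\kappa_{ij}^s+O(1/n))M_s$, with $M_s=0$ for $s>k$. Also, $\nu^TM_s\nu=X_s$ and $X_0=0$. The idempotents of smaller index only affect the terms $O(1/n)$, since $\tau_{l+1}/\tau_l=O(1/n)$.
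\end{proof}

\section{Proof of the main theorem}

Take $\sigma$ as in Proposition \ref{tool}, with $\eta=o(1)$. Let $S$ be the $V\times\binom{[n]}k$ matrix with $S_{xy}=1$ if $\sigma(x)=y$, and $S_{xy}=0$ otherwise. The columns of $W=SH_1$ are the characteristic vectors of the sets $C_a$. Let $A=\sum_i\theta_iP_i$ be the spectral decomposition of $A$, and put $P_{\leq i}=P_0+\dots+P_i$ and $P_{>i}=I-P_{\leq i}$.

The map $\sigma$ can fail to be an isomorphism in two ways. First, adjacent vertices may have intersecting labels. Summing over ordered pairs of adjacent vertices, put
\[
e_s=\sum_{x\sim y}\binom{|\sigma(x)\cap\sigma(y)|}s,\qquad e=e_1 .
\]
Second, $\sigma$ may not be bijective. Put $\nu_y=|\sigma^{-1}(y)|-1$, and define $D$ and $X_s$ as in Lemma \ref{krein}. Then $S^TS=I+D$ and
\[
X_s=\sum_{|T|=s}\Bigl(|C_T|-\binom{n-s}{k-s}\Bigr)^2,\qquad\text{where }C_T=\bigcap_{a\in T}C_a .
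\]
Note that $\binom{n-s}{k-s}$ is the average of $|C_T|$. Let $X=X_1+\dots+X_k$. We will show that $X=O(e)$, and then that $e=0$.

\subsection{First estimates}

The row and column sums of $SH_s$ give $\|SH_s\|_{\op}^2\leq\binom ks\max_{|T|=s}|C_T|$. So Proposition \ref{tool} implies
\begin{equation}\label{start}
e=o(r^2),\qquad\|H_1^TDH_1\|_{\op}=o(r),\qquad\|SH_s\|_{\op}^2=o(r)\quad(s\geq2).
\end{equation}
Put
\[
g_j=\|SE_{\leq j}\|_{\op}^2,\qquad \ell_j=\|P_{>j}SE_{\leq j}\|^2 .
\]
Since $S\one=\one$, we have $g_j\geq1$ and $\ell_0=0$. By Lemma \ref{idem}(i),
\begin{equation}\label{g}
g_j=O\bigl(1+\sqrt{X_j}/\tau_j\bigr),\qquad g_2=o(n),\qquad\|E_{\leq1}DE_{\leq1}\|_{\op}=o(1).
\end{equation}

The next lemma comes from the usual proof of Hoffman's ratio bound, with the remainder kept.

\begin{lemma}\label{ratio}
We have $e=(1+o(1))\bigl(r\|P_{>1}W\|^2+X_1\bigr)$. In particular, $X_1=O(e)$ and $\tau_1^2\ell_1=O(e)$.
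\end{lemma}

\begin{proof}
Let $c=(\theta_0-\theta_1)/v=1+o(1)$, and let $L=A-\theta_1I-cJ=\sum_{i\geq2}(\theta_i-\theta_1)P_i$. Then
\[
(1+o(1))r\|P_{>1}W\|^2=\tr(W^TLW)=e-\theta_1kv-c(nr^2+X_1).
\]
The same identity for $K(n,k)$ with its natural labeling shows that $\theta_1kv+cnr^2=0$. The bound on $\ell_1$ follows from Lemma \ref{idem}(i).
\end{proof}

\begin{lemma}\label{level}
Let $2\leq j\leq k$, and put $b_i=\tau_i\tau_j\|P_{\leq i}SE_j\|^2$ for $i<j$. Then
\[
b_{j-1}+\tfrac12\tau_j^2\|P_{>j}SE_j\|^2\leq(1+o(1))\sum_{i=0}^{j-2}b_i+(-1)^{j-1}\sum_{s=1}^j\alpha_{js}e_s .
\]
\end{lemma}

\begin{proof}
Put $a_i=\|P_iSE_j\|^2$. As $E_j$ has constant diagonal, $\sum_ia_i=m_j$. By Lemma \ref{idem}(ii),
\[
\tau_j\sum_i\theta_ia_i=\tau_j\tr(ASE_jS^T)=\alpha_{j0}v\theta_0+\sum_{s=1}^j\alpha_{js}e_s .
\]
For $K(n,k)$ with its natural labeling, this reads $\tau_j\theta_jm_j=\alpha_{j0}v\theta_0$. Subtracting, and multiplying by $(-1)^{j-1}$, we obtain
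\[
\tau_j\sum_i\bigl(\tau_j-(-1)^{i+j}\tau_i\bigr)a_i=(-1)^{j-1}\sum_{s=1}^j\alpha_{js}e_s .
\]
The bracket is at least $\tau_j/2$ for $i>j$, zero for $i=j$, at least $\tau_{j-1}$ for $i=j-1$, and at least $-\tau_i$ for $i\leq j-2$. Now use $\tau_i\tau_ja_i\leq b_i$ and $\tau_{j-1}\tau_ja_{j-1}=b_{j-1}-O(1/n)\,b_{j-2}$.
\end{proof}

\subsection{The distribution of the labels}

\begin{lemma}\label{X}
We have $X=O(e)$.
\end{lemma}

\begin{proof}
Suppose not. Passing to a subsequence, we may assume that $X>0$ and $e=o(X)$. For $u\leq s\leq k$,
\[
X_s\leq\sum_{x,y}\binom{|\sigma(x)\cap\sigma(y)|}s\leq2^k\sum_{x,y}\binom{|\sigma(x)\cap\sigma(y)|}u=O(X_u+n^{2k-u}).
\]
Consequently,
\begin{equation}\label{stop}
\text{if $X_1,\dots,X_u$ are $O(e)$, then $u<k$ and $e=o(n^{2k-u})$.}
\end{equation}
We prove by induction on $j\geq1$ that
\begin{equation}\label{ind}
X_s=O(e/n)\quad(2\leq s\leq2j-1),\qquad \tau_i^2\ell_i+e_i=O(e/n)\quad(2\leq i\leq j).
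\end{equation}
As $X_1=O(e)$, this contradicts (\ref{stop}) once $2j-1\geq k$.

For $j=1$ there is nothing to prove. Let $j\geq2$ and assume (\ref{ind}) for $j-1$. By (\ref{stop}), we have $j\leq2j-2\leq k$ and
\begin{equation}\label{small}
e=o(n\tau_{j-1}^2).
\end{equation}
Put $h=g_2e/n$ if $j=2$, and $h=e/n$ if $j\geq3$. Thus $X_1/n=O(h)$, and $X_s=O(h)$ for $2\leq s\leq2j-3$. We also have
\begin{equation}\label{gj}
g_{j-1}=O(1),\qquad g_j=o(n).
\end{equation}
For $j=2$ this follows directly from (\ref{g}). For $j\geq3$ it follows from (\ref{g}) and (\ref{small}), because $X_{j-1}$ and $X_j$ are $O(e/n)=o(\tau_{j-1}^2)$.

Let $X'=X_{2j-2}+X_{2j-1}$. Our aim is to show that $X'=O(h)$. For $i<j$, put $\Phi_i=E_{\leq i}DE_j=E_{\leq i}S^TSE_j$, and write
\begin{equation}\label{split}
\Phi_i=(P_{\leq i}SE_{\leq i})^T(P_{\leq i}SE_j)+R_i,\qquad R_i=(P_{>i}SE_{\leq i})^TSE_j .
\end{equation}
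Then
\begin{equation}\label{R}
\tau_i\tau_j\|R_i\|^2\leq(\tau_j/\tau_i)\,g_j\cdot\tau_i^2\ell_i=O(h).
\end{equation}
Indeed, $\ell_0=0$. For $i=1$, the middle term is $O(n^{1-j}g_je)$ by Lemma \ref{ratio}. For $i\geq2$, it is $O(g_je/n^2)$ by induction.

\medskip\noindent\emph{Step 1: an upper bound for $b_i$ when $i\leq j-2$.}
By Lemma \ref{krein}, the induction hypothesis and (\ref{small}), both $\|E_{\leq i}DE_{\leq i}\|^2$ and $\ell_i$ are $O(e/\tau_i^2)=o(1)$. So $P_{\leq i}SE_{\leq i}$, as a map from the column space of $E_{\leq i}$ to that of $P_{\leq i}$, has all singular values $1+o(1)$. These two spaces have the same dimension. Hence (\ref{split}) gives $\|P_{\leq i}SE_j\|\leq(1+o(1))(\|\Phi_i\|+\|R_i\|)$. By (\ref{R}) and Lemma \ref{krein},
\begin{equation}\label{upper}
\sum_{i=0}^{j-2}b_i\leq\bigl(\kappa_{j-2,j}^{2j-2}+o(1)\bigr)X_{2j-2}+O\bigl(h+\sqrt{hX'}\bigr).
\end{equation}

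\medskip\noindent\emph{Step 2: the bound $X'=O(h)$.}
Suppose that $X'>0$ and $h=o(X')$ along a subsequence. For $\Phi=\Phi_{j-1}$, Lemma \ref{krein} gives
\begin{equation}\label{Phi}
\tau_{j-1}\tau_j\|\Phi\|^2=\kappa_{j-1,j}^{2j-2}X_{2j-2}+\kappa_{j-1,j}^{2j-1}X_{2j-1}+o(X').
\end{equation}
With $D'=E_{\leq j-1}DE_{\leq j-1}$, we have $\|S\Phi\|^2=\|\Phi\|^2+\tr(\Phi^TD'\Phi)$. We claim that the last term is $o(\|\Phi\|^2)$. For $j=2$, this holds by (\ref{g}). For $j\geq3$, Lemma \ref{krein} and (\ref{Phi}) give $\|D'\|^2=O(X'/\tau_{j-1}^2)=O(\|\Phi\|^2/n)$. Also, $\|\Phi\|_{\op}^2\leq g_{j-1}g_j=o(n)$ by (\ref{gj}). Therefore
\[
|\tr(\Phi^TD'\Phi)|\leq\|D'\|\,\|\Phi\|_{\op}\|\Phi\|=o(\|\Phi\|^2),
\]
as claimed. Taking the inner product of (\ref{split}) with $\Phi$, we get
\[
\|\Phi\|^2\leq\|S\Phi\|\,\|P_{\leq j-1}SE_j\|+\|\Phi\|\,\|R_{j-1}\|.
\]
By (\ref{R}), it follows that $b_{j-1}\geq(1-o(1))\tau_{j-1}\tau_j\|\Phi\|^2$.

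The last term in Lemma \ref{level} is $-(1+o(1))e_2+O(e/n)$ if $j=2$. If $j\geq3$, it is $O(e_2+e/n)=O(e/n)$. In both cases it is at most $O(h)$. So Lemma \ref{level}, (\ref{upper}), (\ref{Phi}) and (\ref{kappa}) yield
\[
(j-1)\binom{2j-2}jX_{2j-2}+\binom{2j-1}jX_{2j-1}\leq o(X'),
\]
a contradiction. Hence $X'=O(h)$.

\medskip\noindent\emph{Step 3: closing the induction.}
The right side of (\ref{upper}) is now $O(h)$. So Lemma \ref{level} gives $\tau_j^2\|P_{>j}SE_j\|^2=O(h)$, and also $e_2=O(h)$ if $j=2$. For every $j$ we have $e_j=O(e_2)$. Since $\ell_j\leq\|P_{>j}SE_j\|^2+\ell_{j-1}$ and $\tau_j^2\ell_{j-1}=O(e/n^2)$, we obtain $\tau_j^2\ell_j+e_j=O(h)$. This proves (\ref{ind}) if $j\geq3$.

If $j=2$, it remains to show that $g_2=O(1)$. We have shown that $X_2+X_3=O(g_2e/n)=O(e)$. So $e=o(n\tau_2^2)$ by (\ref{stop}), and $X_2=o(g_2\tau_2^2)$. Now (\ref{g}) gives $g_2=O(1+\sqrt{g_2})$, that is, $g_2=O(1)$.
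\end{proof}

\subsection{The wrong edges}

Let $Z=A-SA_0S^T$. It has entry $1$ at the edges with intersecting labels, entry $-1$ at the non-edges with disjoint labels, and entry $0$ elsewhere. By (\ref{johnson}), its entries sum to $-\nu^TA_0\nu=-\sum_s(-1)^sX_s$. At most $e$ entries equal $1$. So, by Lemma \ref{X}, there is a constant $C\geq1$ such that
\begin{equation}\label{supp}
\text{$Z$ has at most $Ce$ non-zero entries.}
\end{equation}
By Proposition \ref{tool}(i) and (ii), the row sums of $Z$ satisfy
\begin{equation}\label{rows}
(Z\one)_x=\Bigl|\bigcup_{a\in\sigma(x)}C_a\Bigr|-d=o(r).
\end{equation}

\begin{lemma}\label{lower}
We have $\|ZW\|^2\geq(1-o(1))re$.
\end{lemma}

\begin{proof}
We first show that $X_1=o(e)$. By (\ref{johnson}),
\[
Z\one=-SA_0\nu=WH_1^T\nu-\sum_{s\geq2}(-1)^sSH_sH_s^T\nu .
\]
The left side has squared norm $o(re)$, by (\ref{supp}) and (\ref{rows}). So has each term with $s\geq2$, by (\ref{start}) and Lemma \ref{X}. Hence $\|WH_1^T\nu\|^2=o(re)$. The smallest eigenvalue of $W^TW=H_1^TH_1+H_1^TDH_1$ is $\binom{n-2}{k-1}+o(r)=(1+o(1))r$, so $X_1=o(e)$. Lemma \ref{ratio} now gives
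\begin{equation}\label{PW}
\|P_{>1}(A-\theta_1I)W\|^2=(1+o(1))r^2\|P_{>1}W\|^2=(1+o(1))re .
\end{equation}

We have $AW=ZW+SA_0(I+D)H_1$, and the columns of $(A_0-\theta_1I)H_1$ are constant. As $P_{>1}S\one=0$, it follows that
\[
P_{>1}(A-\theta_1I)W=P_{>1}ZW+\sum_{s=1}^k(-1)^s(P_{>1}SH_s)(H_s^TDH_1).
\]
Here $\|H_s^TDH_1\|^2=sX_s+(s+1)X_{s+1}=O(e)$. Moreover, $\|P_{>1}SH_s\|_{\op}^2=o(r)$. For $s\geq2$ this is (\ref{start}), and for $s=1$ it holds because $\|P_{>1}W\|^2=O(e/r)$. So the sum has squared norm $o(re)$, and the lemma follows from (\ref{PW}).
\end{proof}

\begin{lemma}\label{upperZ}
We have $\|ZW\|^2\leq\bigl(\frac34+o(1)\bigr)re$.
\end{lemma}

\begin{proof}
Put $e(x)=\sum_{a\in\sigma(x)}|\Gamma(x)\cap C_a|$, so that $\sum_xe(x)=e$ and $e(x)=O(r)$. Row $x$ of $Z$ has at most $e(x)$ entries $1$. By (\ref{rows}), it has at most $e(x)+o(r)$ entries $-1$. Let $\beta=1/(12kC)$, and call $x$ \emph{heavy} if $e(x)>\beta r$.

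If $x$ is not heavy, then its row has $t\leq3\beta r$ non-zero entries, and $\sum_a(ZW)_{xa}^2\leq kt^2\leq3\beta krt$. By (\ref{supp}), these rows contribute at most $re/4$ to $\|ZW\|^2$.

Let $x$ be heavy, and let $u=\max_{a\in\sigma(x)}|\Gamma(x)\cap C_a|$. For $a\in\sigma(x)$ we have $(ZW)_{xa}=|\Gamma(x)\cap C_a|$, so these indices contribute at most $u\,e(x)$. For $b\notin\sigma(x)$, let $p_b$ and $q_b$ be the numbers of entries $1$ and $-1$ of row $x$ within $C_b$. Then $(ZW)_{xb}^2\leq p_b^2+q_b^2$. We have $p_b\leq\sum_{a\in\sigma(x)}|C_a\cap C_b|=o(r)$ and $\sum_bp_b=O(r)$, so $\sum_bp_b^2=o(r^2)$.

By Proposition \ref{tool}(iv), $q_b\leq|C_b\setminus\Gamma(x)|\leq r-u+o(r)$. Fix $\delta>0$. Since $\sum_bq_b=O(r)$, the indices with $q_b\leq\delta r$ contribute $O(\delta r^2)$ to $\sum_bq_b^2$. There are $O(1/\delta)$ other indices, and their sets $C_b$ pairwise meet in $o(r)$ vertices. So their values $q_b$ sum to at most $e(x)+o(r)$. As $\delta$ is arbitrary, $\sum_bq_b^2\leq(r-u)e(x)+o(r^2)$. Altogether,
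\[
\sum_a(ZW)_{xa}^2\leq r\,e(x)+o(r^2)=(1+o(1))\,r\,e(x).
\]

There are at most $e/(\beta r)$ heavy vertices. So the edges with two heavy ends contribute $O(e^2/r^2)=o(e)$ to $e$. Every edge contributes equally to $e(x)$ at its two ends $x$. Hence the values $e(x)$ of the heavy vertices sum to at most $(\frac12+o(1))e$, and the heavy rows contribute at most $(\frac12+o(1))re$.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{main}.}
Suppose that for infinitely many $n$ there is a graph $G$ that is cospectral with, but not isomorphic to, $K(n,k)$. Apply the above to this sequence. Lemmas \ref{lower} and \ref{upperZ} force $e=0$ for large $n$. Then $X_k=0$ by Lemma \ref{X}, so $\sigma$ is a bijection. Also $Z=0$ by (\ref{supp}). Hence $\sigma$ is an isomorphism from $G$ to $K(n,k)$, a contradiction. \hfill$\square$

\section{The behavior of $n_0(k)$}

From now on, let $n_0(k)$ be the least integer, at least $2k+1$, for which Theorem \ref{main} holds. By Theorem \ref{known}, $n_0(2)=9$ and $n_0(k)\geq3k$ for $k\geq3$. Our proof is asymptotic, and we have not extracted an upper bound from it. In particular, it does not decide small cases such as $K(9,3)$. In the examples of \cite{HR} the ratio $n/k$ is bounded, which suggests the following.

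\begin{conjecture}
There is an absolute constant $c$ such that $n_0(k)\leq ck$ for all $k\geq2$.
\end{conjecture}

\section{Applications}

The complement of $K(n,k)$ is the line graph of the complete $k$-uniform hypergraph on $n$ points. So the next result extends the theorem of Chang and Hoffman on the line graph of $K_n$ to every uniformity, for large $n$. The deduction is standard; see \cite{DH}.

\begin{theorem}
Let $k\geq2$ and $n\geq n_0(k)$. Then $K(n,k)$ and its complement are determined by each of their adjacency, Laplacian and signless Laplacian spectra.
\end{theorem}

\begin{proof}
Each of the three spectra determines whether a graph is regular, and if so its valency. For the adjacency matrix, compare the average valency with the largest eigenvalue. For the other two, the first two power sums of the eigenvalues give the mean and the variance of the valencies. For a regular graph, each of the three spectra determines the adjacency spectra of the graph and of its complement. Now apply Theorem \ref{main}.
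\end{proof}

\end{document}
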